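\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\scrH}{\mathscr{H}}
\newcommand{\Fc}{\mathfrak{c}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fs}{\mathfrak{s}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newenvironment{hyp}[1]{\par\smallskip\noindent\textbf{(H#1)}\ \itshape}{\par\smallskip}

\title{A short proof of the existence of non-minimizing\\
connecting orbits for multi-well systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V:\R^k\to[0,\infty)$ be a potential with finitely many zeros, all
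nondegenerate. Oliver-Bonafoux gave conditions under which the system
$q''=\nabla V(q)$ has a connecting orbit that does not minimize the energy. We give
an elementary, self-contained proof of his theorem and of its two symmetric
variants. The idea is to apply one explicit convolution, a single time, to a nearly
optimal path between two minimizers. An integration by parts shows that the highest
curves of the new path almost solve the equation, and the Arzel\`a--Ascoli theorem
then yields the orbit. No deformation lemma, min-max theorem or compactness theorem
for minimizing sequences is used.
\end{abstract}

\section{Introduction}

We are concerned with solutions $q:\R\to\R^k$ of
\begin{equation}\label{ode}
q''=\nabla V(q)
\end{equation}
that converge at both ends to zeros of $V$, also called \emph{wells}. Such a
solution is \emph{homoclinic} when its two limits agree and \emph{heteroclinic}
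otherwise. The following conditions are in force throughout.

\begin{hyp}{1}
$V\in C^2(\R^k)$ is nonnegative, and $\Sigma:=\{V=0\}$ is a finite set with at least
two points.
\end{hyp}
\begin{hyp}{2}
For some $\alpha_0,\beta_0,R_0>0$, one has
$\langle\nabla V(x),x\rangle\ge\alpha_0|x|^2$ and $V(x)\ge\beta_0$ whenever
$|x|\ge R_0$.
\end{hyp}
\begin{hyp}{3}
The Hessian $D^2V$ is positive definite at each well.
\end{hyp}

The energy of a curve $q\in H^1_\loc(\R,\R^k)$ is
\[
E(q):=\int_\R\Big(\frac12|q'|^2+V(q)\Big)\,dt .
\]
For $a,b\in\Sigma$, let $X(a,b)$ be the set of curves of finite energy with
$q(-\infty)=a$ and $q(+\infty)=b$, and let $\Fm_{ab}:=\inf_{X(a,b)}E$. We fix two
distinct wells $\sigma^-,\sigma^+$ and put
\[
X:=X(\sigma^-,\sigma^+),\qquad \Fm:=\Fm_{\sigma^-\sigma^+},\qquad
\Fm^\star:=\min_{\sigma\in\Sigma\setminus\{\sigma^-,\sigma^+\}}
\big(\Fm_{\sigma^-\sigma}+\Fm_{\sigma\sigma^+}\big),
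\]
with $\Fm^\star=+\infty$ if there is no third well.

\subsection{Aim of the paper and statement of the results}

Heteroclinics that minimize $E$ have been constructed in several ways; see for
example \cite{R89,MS,ZS}. For multi-well potentials that depend periodically on
time, Bisgard \cite{B} obtained non-minimizing orbits by the mountain pass method of
Ambrosetti and Rabinowitz \cite{AR}. The autonomous case is due to Oliver-Bonafoux
\cite{OB}, whose approach was recently carried over to elliptic systems on cylinders
in \cite{BLO}. Our aim is to simplify the proofs of \cite{OB}. The three theorems
below are Theorems 1, 2 and 3 of that paper, with the same hypotheses and
conclusions.

Let $\scrH:=H^1(\R,\R^k)$. Let $\psi$ be the continuous curve that equals $\sigma^-$
on $(-\infty,-1]$, equals $\sigma^+$ on $[1,\infty)$, and is affine in between. Then
$X=\psi+\scrH$ (Lemma \ref{basic}), and we give $X$ the distance
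$d(q,\tilde q):=\|q-\tilde q\|_{\scrH}$. We work directly in $X$; the formulation in
\cite{OB} is obtained by subtracting $\psi$. The set of minimizers
$\CF:=\{q\in X:E(q)=\Fm\}$ is assumed to satisfy the following gap condition, which
comes from Alessio \cite{A} and extends one of Alama, Bronsard and Gui \cite{ABG}.

\begin{hyp}{4}
$\CF$ is the union of two nonempty sets $\CF_0,\CF_1$ with $d(\CF_0,\CF_1)>0$.
\end{hyp}

\subsubsection{The general case}

Consider the paths from $\CF_0$ to $\CF_1$ and their min-max value:
\[
\Gamma:=\{\gamma\in C([0,1],X):\gamma(0)\in\CF_0,\ \gamma(1)\in\CF_1\},\qquad
\Fc:=\inf_{\gamma\in\Gamma}\max_{[0,1]}E\circ\gamma .
\]
Since $X$ is convex and $E$ is continuous on it, $\Fm\le\Fc<\infty$. Two more
hypotheses are made.

\begin{hyp}{5}
$\Fc<\Fm^\star$.
\end{hyp}
\begin{hyp}{6}
There are a closed set $K\subset\R^k$ and numbers $\nu_0>0$, $M>\Fc$ with these
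properties:
\begin{enumerate}[(a)]
\item $\dist(q(\R),K)\ge\nu_0$ for every $q\in\CF$;
\item every $\gamma\in\Gamma$ with $\max E\circ\gamma\le M$ passes through a curve
$p$ such that $E(p)\ge\Fc$ and $p(\R)\cap K\neq\emptyset$.
\end{enumerate}
\end{hyp}

The main theorem is the following.

\begin{theorem}\label{main}
Under {\rm(H1)--(H6)}, equation \eqref{ode} has a solution $u\in C^2(\R,\R^k)$ with
$u(0)\in K$ and $E(u)\le\Fc$ such that either
\begin{enumerate}
\item $u$ is nonconstant and homoclinic to $\sigma^-$ or to $\sigma^+$, or
\item $u\in X(\sigma^-,\sigma^+)$ and $E(u)>\Fm$.
\end{enumerate}
\end{theorem}

\subsubsection{The symmetric case}

Let $\Fs(x):=(-x_1,x_2,\dots,x_k)$. The symmetry in question is that of \cite{ABG}.

\begin{hyp}{7}
$\sigma^\pm=(\pm1,0,\dots,0)$ and $V\circ\Fs=V$.
\end{hyp}

Writing $q_1$ for the first component of $q$, set
\[
X_\sym:=\{q\in X:q(-t)=\Fs(q(t))\text{ for all }t\},\qquad
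X_{\sym,+}:=\{q\in X_\sym:q_1\ge0\text{ on }[0,\infty)\},
\]
and $\CF_\sym:=\CF\cap X_{\sym,+}$. Let $\Gamma_\sym$ consist of the paths in
$\Gamma$ that take values in $X_\sym$ and have both endpoints in $\CF_\sym$. This
family is nonempty (Proposition \ref{sympaths}), and we put
$\Fc_\sym:=\inf_{\gamma\in\Gamma_\sym}\max E\circ\gamma$. The counterpart of (H5) is

\begin{hyp}{8}
$\Fc_\sym<\Fm^\star$.
\end{hyp}

\begin{theorem}\label{sym}
Under {\rm(H1)--(H4)}, {\rm(H7)} and {\rm(H8)}, at least one of the following holds.
\begin{enumerate}
\item Equation \eqref{ode} has nonconstant solutions $u_+$ and $u_-=\Fs\circ u_+$,
homoclinic to $\sigma^+$ and $\sigma^-$ respectively, with $E(u_\pm)\le\Fc_\sym$.
\item Equation \eqref{ode} has a solution $u\in X_{\sym,+}$ with
$E(u)=\Fc_\sym>\Fm$.
\end{enumerate}
\end{theorem}

A symmetric counterpart of (H6) guarantees a heteroclinic.

\begin{hyp}{9}
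There are a closed set $K_\sym\subset\R^k$ and numbers $\nu_0>0$, $M>\Fc_\sym$ with
these properties:
\begin{enumerate}[(a)]
\item $\dist(q(0),K_\sym)\ge\nu_0$ for every $q\in\CF_\sym$;
\item every $\gamma\in\Gamma_\sym$ with values in $X_{\sym,+}$ and
$\max E\circ\gamma\le M$ passes through a curve $p$ such that $E(p)\ge\Fc_\sym$ and
$p(0)\in K_\sym$.
\end{enumerate}
\end{hyp}

\begin{theorem}\label{symK}
Under {\rm(H1)--(H4)} and {\rm(H7)--(H9)}, equation \eqref{ode} has a solution
$u\in X_{\sym,+}$ with $\Fm<E(u)\le\Fc_\sym$.
\end{theorem}

Section \ref{proofs} contains the proofs. That of Theorem \ref{main} occupies
Subsections \ref{prelim}--\ref{mainproof}. Section \ref{comments} records how much
of each hypothesis is used.

\section{Proofs of the results}\label{proofs}

\subsection{Scheme of the proofs and comparison with earlier work}

The proof of Theorem \ref{main} in \cite{OB} has three stages. First, the inequality
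$\Fc>\Fm$ is deduced from the compactness of minimizing sequences up to translation,
a concentration-compactness result. Next, Willem's quantitative deformation lemma
\cite[Lemma 2.3]{W}, which rests on a pseudo-gradient flow, gives by contradiction a
Palais--Smale sequence of curves that come close to $K$. Finally, translates of these
curves are shown to converge strongly in $H^1_\loc$ along a subsequence. As reported
in \cite{OB}, an earlier version used in the second stage the localized mountain
pass principle of Ghoussoub and Preiss \cite{GP}. That principle also covers the
limiting case in which the min-max value equals the value at the endpoints.

We omit the first stage and replace the second by the formula
\begin{equation}\label{T}
Tq:=\rho*\Big(q-\frac1\lambda\nabla V(q)\Big),\qquad
\rho(t):=\frac{\sqrt\lambda}{2}\,e^{-\sqrt\lambda\,|t|},
\end{equation}
where $\lambda$ is a large constant. On a given sublevel set of $E$, the map $T$ is
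continuous and fixes the minimizers, and the energy lost in passing from $q$ to $Tq$
bounds the error with which $Tq$ solves \eqref{ode}. We take a nearly optimal path
$\gamma$ and apply (H6) to $T\circ\gamma$. The curve that we get meets $K$ and has
lost almost no energy, so it almost solves \eqref{ode}. For the third stage, locally
uniform convergence is enough.

In the symmetric case, \cite{OB} also uses a coercivity lemma from \cite{ABG} and the
Marcus--Mizel theorem \cite{MM}, the latter to show that folding $X_\sym$ onto
$X_{\sym,+}$ is continuous in $H^1$. We need neither. In particular, folding is
plainly continuous in $L^2$, and $T$ is continuous from $L^2$ to $H^1$.

The ingredients are classical, and what we contribute is their use in this problem.
Tightening a nearly optimal family with a map that lowers the energy is Birkhoff's
method for closed geodesics; our argument has the same logic as the version given by
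Colding and Minicozzi \cite[Section 2]{CM}. The map $T$ is a gradient step for the
norm $(\int|v'|^2+\lambda|v|^2)^{1/2}$. It is also the convex splitting, or
stabilized semi-implicit, scheme for the Allen--Cahn equation with an infinite time
step, and \eqref{drop} below is the usual energy inequality for that scheme
\cite{Ey,SY}. The invariance of cones under such operators is a familiar tool in
critical point theory; see for example \cite{BNW}. From \cite{OB} we keep the
recentring at a point of $K$, the folding map, and the idea of the alternative in the
proof of Theorem \ref{sym}.

\subsection{Preliminary results}\label{prelim}

The two lemmas here are standard, and variants of them appear in \cite{B,OB}. We
write $\|\cdot\|_p$ for the norm of $L^p(\R)$, and recall that every $v\in\scrH$
tends to $0$ at $\pm\infty$ and satisfies $\|v\|_\infty\le\|v\|_\scrH$.

\begin{lemma}\label{basic}
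\begin{enumerate}[\rm(i)]
\item Let $C>0$ and $E(q)\le C$. Then $q$ has limits in $\Sigma$ at $\pm\infty$, and
\[
|q(t)-q(s)|\le\sqrt{2C|t-s|},\qquad
\|q\|_\infty\le R(C):=R_0+C\sqrt{2/\beta_0}.
\]
\item We have $X=\psi+\scrH$, and $\nabla V(q)\in L^2$ for every $q\in X$. The energy
is continuous on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first bound is the Cauchy--Schwarz inequality. By (H2), the set
$\{|q|\ge R_0\}$ has measure at most $C/\beta_0$. So every $t$ is within $C/\beta_0$
of some $s$ with $|q(s)|<R_0$, and the second bound follows. Thus $V(q)$ is uniformly
continuous. Being integrable, it tends to $0$ at $\pm\infty$. Hence
$\dist(q(t),\Sigma)\to0$, and $q$ has limits because it is continuous and $\Sigma$ is
finite.

(ii) Near a well $\sigma$, the function $V(x)$ is comparable to $|x-\sigma|^2$ by
(H3), and $|\nabla V(x)|=O(|x-\sigma|)$. So a curve $q\in H^1_\loc$ with
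$q(\pm\infty)=\sigma^\pm$ has finite energy exactly when $q-\psi\in\scrH$, and then
$\nabla V(q)\in L^2$. For $q\in X$ and $\|w\|_\scrH\le1$, Taylor's formula gives
$|E(q+w)-E(q)|\le(\|q'\|_2+\|\nabla V(q)\|_2)\|w\|_\scrH+O(\|w\|_\scrH^2)$.
\end{proof}

We say that curves $p_n\in X\cap C^2$ are \emph{approximate solutions at level
$c\in\R$} if
\[
E(p_n)\to c\qquad\text{and}\qquad\|p_n''-\nabla V(p_n)\|_2\to0 .
\]
This property is preserved if each $p_n$ is translated in time by an arbitrary
amount.

\begin{lemma}\label{limit}
Let $(p_n)$ be approximate solutions at a level $c<\Fm^\star$. Then a subsequence
converges locally uniformly to a $C^2$ solution $u$ of \eqref{ode} with $E(u)\le c$
and $u(-\infty),u(+\infty)\in\{\sigma^-,\sigma^+\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(i) and the Arzel\`a--Ascoli theorem, along a subsequence
$p_n\to u$ locally uniformly and $p_n'\rightharpoonup u'$ in $L^2$. Then
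$u''=\nabla V(u)$ in the sense of distributions, so $u\in C^2$. Weak lower
semicontinuity of the norm and Fatou's lemma give $E(u)\le c$.

Let $\sigma\in\Sigma$ be one of the two limits of $u$. Let $\omega(x)$ be the energy
of the affine curve going from $x$ to $\sigma$ in unit time, so that $\omega$ is
continuous and $\omega(\sigma)=0$. Cut $p_n$ at a time $t$, join each half to
$\sigma$ by such a segment, and extend it by the constant $\sigma$. This gives one
curve in $X(\sigma^-,\sigma)$ and one in $X(\sigma,\sigma^+)$, whence
\[
\Fm_{\sigma^-\sigma}+\Fm_{\sigma\sigma^+}\le E(p_n)+2\omega(p_n(t)).
\]
Let $n\to\infty$, and then send $t$ to the end at which $u$ tends to $\sigma$. We get
$\Fm_{\sigma^-\sigma}+\Fm_{\sigma\sigma^+}\le c<\Fm^\star$, so
$\sigma\in\{\sigma^-,\sigma^+\}$.
\end{proof}

\subsection{An explicit descent map}

Fix $C>\Fm$ and let $X^C:=\{q\in X:E(q)\le C\}$. Let $B\subset\R^k$ be the closed
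ball of radius $R(C)+1$ about the origin. Choose $\lambda>0$ that bounds both
$|\nabla V|$ and the operator norm of $D^2V$ on $B$. Define $T$ on $X^C$ by
\eqref{T}, that is,
\[
Tq=\rho*g(q),\qquad g(x):=x-\lambda^{-1}\nabla V(x).
\]

\begin{proposition}\label{descent}
The map $T$ sends $X^C$ into $X^C\cap C^2$ and fixes every element of $\CF$. For all
$q,\tilde q\in X^C$,
\begin{align}
\|Tq-T\tilde q\|_\scrH&\le2\sqrt{1+\lambda}\,\|q-\tilde q\|_2,\label{lip}\\
\|(Tq)''-\nabla V(Tq)\|_2^2&\le8\lambda\,\big(E(q)-E(Tq)\big).\label{key}
\end{align}
\end{proposition}

\begin{proof}
Put $p:=Tq$ and $w:=p-q$. The kernel satisfies $\|\rho\|_1=1$,
$\|\rho'\|_1=\sqrt\lambda$ and $-\rho''+\lambda\rho=\lambda\delta_0$. Since $g(q)$ is
continuous with values in $B$, it follows that $p$ is a $C^2$ curve in $B$ and that
\begin{equation}\label{step}
p''=\nabla V(q)+\lambda w .
\end{equation}
Young's inequality gives $\|\rho*f\|_\scrH\le\sqrt{1+\lambda}\,\|f\|_2$. This proves
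\eqref{lip}, because $g$ is $2$-Lipschitz on $B$. It also shows that
\[
p-\psi=\rho*(g(q)-\psi)+(\rho*\psi-\psi)\in\scrH .
\]
Indeed, $g(q)-\psi\in L^2$ by Lemma \ref{basic}(ii), while $\rho*\psi-\psi$ is
Lipschitz and equals a constant vector times $e^{-\sqrt\lambda|t|}$ on each of the
half-lines $\pm t\ge1$. Thus $p\in X$ and $w\in\scrH$, and $p'\in\scrH$ by
\eqref{step}.

Expanding the square and using Taylor's formula in $B$, we have
\[
\tfrac12|p'|^2-\tfrac12|q'|^2=\langle p',w'\rangle-\tfrac12|w'|^2,\qquad
V(p)-V(q)\le\langle\nabla V(q),w\rangle+\tfrac\lambda2|w|^2 .
\]
Add these relations, drop the term $-\frac12|w'|^2$ and integrate by parts. By
\eqref{step},
\begin{equation}\label{drop}
E(p)-E(q)\le\int_\R\langle\nabla V(q)-p'',w\rangle+\frac\lambda2\|w\|_2^2
=-\frac\lambda2\|w\|_2^2 .
\end{equation}
Hence $p\in X^C$, and $w=0$ if $q$ is a minimizer. Finally, \eqref{step} gives
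\[
|p''-\nabla V(p)|\le|\nabla V(q)-\nabla V(p)|+\lambda|w|\le2\lambda|w|,
\]
and \eqref{key} follows from this and \eqref{drop}.
\end{proof}

\subsection{The proof of Theorem \ref{main}}\label{mainproof}

Take $C=M$, and choose $\gamma_n\in\Gamma$ with $c_n:=\max E\circ\gamma_n\le M$ and
$c_n\to\Fc$. By Proposition \ref{descent}, the path $T\circ\gamma_n$ belongs to
$\Gamma$ and its energy does not exceed $M$. So (H6)(b) provides a curve $q_n$ on the
path $\gamma_n$ and a time $t_n$ such that
\[
(Tq_n)(t_n)\in K,\qquad \Fc\le E(Tq_n)\le E(q_n)\le c_n .
\]
By \eqref{key}, the curves $p_n:=(Tq_n)(\cdot+t_n)$ are approximate solutions at
level $\Fc$. By (H5), Lemma \ref{limit} applies and gives a solution $u$ with
$E(u)\le\Fc$ and with both limits in $\{\sigma^-,\sigma^+\}$. Since $p_n(0)\in K$ and
$K$ is closed, $u(0)\in K$.

The wells $\sigma^\pm$ lie in the closure of the range of any minimizer, so
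$\sigma^\pm\notin K$ by (H6)(a). Hence, if the two limits of $u$ agree, $u$ is a
nonconstant homoclinic. If they differ, then $u\in X$ after replacing $u(t)$ by
$u(-t)$ if necessary. Since $u$ meets $K$, (H6)(a) gives $u\notin\CF$, that is,
$E(u)>\Fm$. \qed

\subsection{The proofs of Theorems \ref{sym} and \ref{symK}}

Both theorems follow from one construction.

\begin{proposition}\label{sympaths}
Assume {\rm(H4)} and {\rm(H7)}. Then $\Gamma_\sym\ne\emptyset$, and there are paths
$\hat\gamma_n\in\Gamma_\sym$ with values in $X_{\sym,+}$ such that
\begin{enumerate}[\rm(i)]
\item $\max E\circ\hat\gamma_n\to\Fc_\sym$;
\item any curves $p_n\in\hat\gamma_n([0,1])$ with $E(p_n)\ge\Fc_\sym$ are approximate
solutions at level $\Fc_\sym$;
\item if {\rm(H8)} holds, any such sequence $(p_n)$ has a subsequence converging
locally uniformly to a solution $u\in X_{\sym,+}$ of \eqref{ode} with
$E(u)\le\Fc_\sym$.
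\end{enumerate}
\end{proposition}

\begin{proof}
Let $q\in\CF_i$. Its translates form a connected subset of $\CF$, so they lie in
$\CF_i$ by (H4). We may therefore assume that $0$ is the last zero of $q_1$. Extend
each of the restrictions of $q$ to $(-\infty,0]$ and $[0,\infty)$ to an element of
$X_\sym$. The two energies add up to $2\Fm$, so both extensions are minimizers.
Minimizers solve \eqref{ode} by Proposition \ref{descent}, so both extensions equal
$q$ by uniqueness for the Cauchy problem. Thus $q\in\CF_i\cap X_{\sym,+}$. As
$X_\sym$ is convex, $\Gamma_\sym\neq\emptyset$.

Take $C=\Fc_\sym+1$. We claim that $T$ preserves $X_{\sym,+}\cap X^C$. It preserves
the symmetry because $g\circ\Fs=\Fs\circ g$ and $\rho$ is even. Moreover,
$\partial_1V$ vanishes on $\{x_1=0\}$, so $|\partial_1V(x)|\le\lambda|x_1|$ on $B$.
Hence, for $q\in X_{\sym,+}\cap X^C$, the first component $f$ of $g(q)$ is odd and is
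nonnegative on $[0,\infty)$. The claim follows, since for $t\ge0$
\[
(Tq)_1(t)=\int_0^\infty\big(\rho(t-s)-\rho(t+s)\big)f(s)\,ds\ge0 .
\]

For $q\in X_\sym$, let $\Phi q$ be obtained by replacing $q_1(t)$ with
$\sgn(t)|q_1(t)|$. Since $q_1(0)=0$, we have $\Phi q\in X_{\sym,+}$ and
$E(\Phi q)=E(q)$. Also, $\Phi$ fixes each element of $X_{\sym,+}$, and
$|\Phi q-\Phi\tilde q|\le|q-\tilde q|$ pointwise. By \eqref{lip}, $T\circ\Phi$ is
therefore continuous on $X_\sym\cap X^C$.

Choose $\gamma_n\in\Gamma_\sym$ with $c_n:=\max E\circ\gamma_n\le C$ and
$c_n\to\Fc_\sym$. Then $\hat\gamma_n:=T\circ\Phi\circ\gamma_n$ belongs to
$\Gamma_\sym$, takes values in $X_{\sym,+}$ and has energy at most $c_n$. This proves
(i). For $p_n$ as in (ii), inequality \eqref{key} gives
$\|p_n''-\nabla V(p_n)\|_2^2\le8\lambda(c_n-\Fc_\sym)$, which proves (ii). Under
(H8), Lemma \ref{limit} gives a limit $u$, and $u$ inherits the relations
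$u(-t)=\Fs(u(t))$ and $u_1\ge0$ on $[0,\infty)$. They force
$u(\pm\infty)=\sigma^\pm$, which proves (iii).
\end{proof}

\subsubsection{The proof of Theorem \ref{sym}}

If $\Fc_\sym>\Fm$, let $p_n$ be a curve of maximal energy on $\hat\gamma_n$. If
$\Fc_\sym=\Fm$, use the intermediate value theorem to choose $p_n$ on $\hat\gamma_n$
at equal distance from $\CF_0$ and $\CF_1$, so that
\begin{equation}\label{far}
d(p_n,\CF)\ge\tfrac12\,d(\CF_0,\CF_1)>0 .
\end{equation}
Either way $E(p_n)\ge\Fc_\sym$. By Proposition \ref{sympaths}, the errors
$r_n:=p_n''-\nabla V(p_n)$ tend to $0$ in $L^2$, and we may assume that $p_n$
converges locally uniformly to a solution $u\in X_{\sym,+}$. By (H3), there are
$\delta,\kappa>0$ such that $D^2V\ge\kappa\,\mathrm{Id}$ on the closed balls of
radius $\delta$ about $\sigma^\pm$.

\smallskip
\noindent\textbf{Case 1.} \emph{Along a subsequence, $|p_n(t_n)-\sigma^+|>\delta$ for
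some times $t_n\to+\infty$.} Lemma \ref{limit}, applied to $p_n(\cdot+t_n)$, gives a
solution $u_+$ with $E(u_+)\le\Fc_\sym$. Its first component is nonnegative on all of
$\R$, so both of its limits are $\sigma^+$. It is nonconstant because
$|u_+(0)-\sigma^+|\ge\delta$. By (H7), $\Fs\circ u_+$ is a solution with the same
energy, and the first alternative holds.

\smallskip
\noindent\textbf{Case 2.} \emph{There is $L>0$ such that
$|p_n(t)-\sigma^+|\le\delta$ for all $n\ge L$ and $t\ge L$.} By symmetry and
convergence, $p_n(t)$ and $u(t)$ then lie in the same one of the two balls whenever
$n\ge L$ and $|t|\ge L$. The difference $z_n:=p_n-u\in\scrH$ satisfies
$z_n''=\nabla V(p_n)-\nabla V(u)+r_n\in L^2$. Testing with $z_n$ gives
\[
\|z_n'\|_2^2+\int_\R\langle\nabla V(p_n)-\nabla V(u),z_n\rangle
\le\|r_n\|_2\|z_n\|_2 .
\]
For $|t|\ge L$ the integrand is at least $\kappa|z_n|^2$. On $[-L,L]$, both the
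integrand and $z_n$ tend uniformly to $0$. Therefore
\[
\|z_n'\|_2^2+\kappa\|z_n\|_2^2\le\|r_n\|_2\|z_n\|_2+o(1)
\le\frac\kappa2\|z_n\|_2^2+o(1).
\]
So $d(p_n,u)\to0$, and $E(u)=\Fc_\sym$ by continuity. If $\Fc_\sym$ were equal to
$\Fm$, we would have $u\in\CF$, contrary to \eqref{far}. Hence the second alternative
holds. \qed

\subsubsection{The proof of Theorem \ref{symK}}

For large $n$, hypothesis (H9)(b) applies to $\hat\gamma_n$ and gives a curve $p_n$
on it with $E(p_n)\ge\Fc_\sym$ and $p_n(0)\in K_\sym$. Proposition
\ref{sympaths}(iii) yields a solution $u\in X_{\sym,+}$ with $E(u)\le\Fc_\sym$ and
$u(0)\in K_\sym$. By (H9)(a), $u\notin\CF_\sym$, so $E(u)>\Fm$. \qed

\section{On the assumptions}\label{comments}

The proofs use a little less than is assumed. From (H2) they need only the bound
$V\ge\beta_0$ outside a ball. The proof of Theorem \ref{main} needs from (H4) only
that $\CF_0$ and $\CF_1$ are nonempty sets of minimizers, and from (H6)(a) only that
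$K$ avoids $\sigma^\pm$ and the range of every minimizer. Hypotheses (H5) and (H8)
enter only through the last step of Lemma \ref{limit}, where they exclude a third
well as a limit.

Hypotheses (H6) and (H9) are what distinguish the limit orbit from a minimizer in
Theorems \ref{main} and \ref{symK}. Sufficient conditions for them are discussed in
\cite[Section 3]{OB}, where it is also suggested that they hold always, or nearly
always. The present paper does not address that question.

\end{document}
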